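# Universality of the Luria–Delbrück law for percolation and random cutting on Crump–Mode–Jagers trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bond percolation with parameter $p$ on the family tree of a non-lattice Crump–Mode–Jagers (CMJ) process, observed at size of order $n$, under a $(1+\varepsilon)$-moment condition. Throughout the range $1/n\ll1-p\ll1$, the fluctuations of the root cluster converge to one universal $1$-stable Lévy process, and the next largest clusters converge to its jumps. The number of random cuts needed to isolate the root has the same stable limit law. Both results hold conditionally on the tree. Under Cramér's condition we compute the centrings explicitly, and we show that the formula for the root cluster can fail without it. In particular, we obtain the limit law of the number of cuts for linear and nonlinear preferential attachment trees.

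## 1. Introduction

Let $Z$ have the continuous Luria–Delbrück (Landau) law:
$$\mathbb E e^{iuZ}=e^{\psi(u)},\qquad \psi(u)=-\tfrac\pi2|u|-iu\log|u|.$$

### 1.1 Previous results

For general CMJ trees, Berzunza [4] proved a law of large numbers for the root cluster as $p\to1$. He asked for the sizes of the next largest clusters, for the fluctuations of the giant cluster, and for the largest clusters when $1-p\gg1/\log n$. Finer results are known for special families.

* **Fluctuations of the giant cluster**, for $1-p$ of order $1/\log n$. The limit $Z$ was found for random recursive trees by Schweinsberg [21] and Bertoin [2b]. Berzunza [5] treated $b$-ary increasing trees and linear preferential attachment. Berzunza, Cai and Holmgren [6] treated split trees with bounded branching.
* **The next largest clusters.** Poisson limits are known for recursive trees and Yule-type models, including linear preferential attachment [1, 2a, 3], and for split trees [7].
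* **The number of cuts** in the procedure of Meir and Moon. Stable limits are known for recursive trees [9, 14] and split trees with bounded branching [11], following Janson's work on complete binary trees [16]. For Barabási–Albert trees I know only of first-order results.
* **The number of mutants** in the Luria–Delbrück model with many mutations. The Landau limit is known for Markovian cell division; see [17].

These results rely on a splitting property, a Markovian population size, or the multinomial structure of split trees. We use none of these.

### 1.2 Setting

Individuals $v$ carry i.i.d. pairs $(\Xi_v,\phi_v)$. The point process $\Xi_v$ on $[0,\infty)$ lists the ages at which $v$ gives birth. The function $\phi_v\ge0$ gives the *mass* of $v$ at each age. It is right-continuous, has locally bounded variation, and vanishes on $(-\infty,0)$. The choice $\phi=1_{[0,\infty)}$ counts vertices.

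Write $S_v$ for the birth time of $v$, $|v|$ for its generation, and $\varnothing$ for the root. Let $T(t)$ be the tree of individuals born by time $t$, in which $v$ has mass $\phi_v(t-S_v)$. Put
$$\mu=\mathbb E\Xi,\qquad m(\lambda)=\int e^{-\lambda t}\mu(dt),\qquad \Phi(\lambda)=\int_0^\infty e^{-\lambda t}\mathbb E\phi(t)\,dt.$$
We rescale time so that the Malthusian parameter is $1$, and always assume:

**(A)** $m(1)=1$, $\Phi(1)>0$, and $\mu$ is not concentrated on any lattice $h\mathbb Z$. For some $\theta\in(0,1)$ and $\gamma_0\in(1,2]$,
$$V:=\int_{[0,\infty)} e^{-\theta t}\big(\Xi(dt)+|d\phi|(t)\big)\in L^{\gamma_0}.$$

For vertex counts, as in [4], this is weaker than the assumptions there, which require $\gamma_0=2$. For explicit centrings we also use Cramér's condition:

**(C)** $\liminf_{|y|\to\infty}|1-m(1+iy)|>0$.

It holds whenever $\mu$ has a nonzero absolutely continuous part.

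All limit theorems are conditional on survival. Let $\mathcal G$ be the $\sigma$-field of the whole branching process. We observe the tree at any $\mathcal G$-measurable times $t_n$ such that $t_n-\log n$ is tight. By Nerman's theorem (Section 4), this includes the times used in [4], at which the population counted with some characteristic reaches $n$. Let $N$ be the total mass of $T(t_n)$.

Give the edge above each $v\ne\varnothing$ an independent standard exponential clock $\tau_v$. *Percolation at level $r$* deletes the edges with $\tau_v\le r$, so $p=e^{-r}$. Let $G(r)$ be the mass of the root cluster of $T(t_n)$. Let $G_1(r)\ge G_2(r)\ge\cdots$ be the masses of the other clusters.

The probability measure $\nu(dt)=e^{-t}\mu(dt)$ has mean $\beta$, second moment $\beta_2$ and variance $\sigma^2$. Define an analytic function $a$ near $0$ by $m(a(z))=e^z$ and $a(0)=1$. Then
$$a(z)=1-\frac z\beta+\frac{\sigma^2z^2}{2\beta^3}+O(z^3).$$
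Let $W=\lim_k\sum_{|v|=k}e^{-S_v}$. With $\gamma_E$ denoting Euler's constant, set
$$\kappa=\gamma_E+\mathbb E[W\log W]-\frac{\beta_2}{2\beta}+\Big(\log\Phi(1)-\frac{\Phi'(1)}{\Phi(1)}-1\Big).$$
The last bracket vanishes when vertices are counted.

### 1.3 New results

Let $L$ be the Lévy process with $L(1)\overset d=Z$. Its Lévy measure is $x^{-2}dx$ on $(0,\infty)$. Let $J_1(s)\ge J_2(s)\ge\cdots$ be its jumps on $[0,s]$. We call a convergence *quenched* if the conditional laws given $\mathcal G$ converge in probability. This implies convergence in distribution.

**Theorem 1 (percolation).** *Let $r_n\to0$ and $nr_n\to\infty$.*

*(i) There are $\mathcal G$-measurable $b_n(s)$, with $b_n(s)/N^{a(sr_n)}\to1$ in probability, such that*
$$\frac{\beta}{r_nN^{a(sr_n)}}\Big(b_n(s)-G(sr_n),\,G_1(sr_n),\,G_2(sr_n),\dots\Big)\longrightarrow\big(L(s),J_1(s),J_2(s),\dots\big).$$
*The convergence is quenched, and joint for finitely many $s>0$ and finitely many coordinates.*

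*(ii) Under (C), one can take*
$$b_n(s)=N^{a(sr_n)}\Big(1+\frac{sr_n}\beta\Big(\log\frac1{r_n}+\kappa\Big)\Big).$$

This answers the three questions of [4] in its setting $p\to1$. The condition $nr_n\to\infty$ is necessary, since otherwise only boundedly many edges are deleted along a subsequence.

**Theorem 2 (cutting).** *Let $\phi=1_{[0,\infty)}$. Repeatedly delete a uniform edge of the root component of $T(t_n)$, and let $X_n$ be the number of deletions needed to isolate the root.*

*(i) There are $\mathcal G$-measurable $b_n'$, with $b_n'/\log N\to1$ in probability, such that, quenched,*
$$\frac{\log^2N}{\beta N}X_n-b_n'\longrightarrow-Z.$$

*(ii) Under (C), one can take $b_n'=\log N+\log\log N+\kappa-1-\log\beta+\sigma^2/\beta$.*

For example, take the Barabási–Albert (plane-oriented recursive) tree on $n$ vertices, where attachment is proportional to outdegree plus one. Section 7 gives
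$$\frac{\log^2n}{2n}X_n-\log n-\log\log n\ \xrightarrow{d}\ 1-2\log2-Z.\tag{1.1}$$

The distinction between (i) and (ii) in Theorem 1 is real.

**Proposition 3.** *There is a process satisfying (A) for which Theorem 1(ii) fails for a suitable choice of $t_n$ and $r_n\sim1/\log n$, whatever constant is used in place of $\kappa$.*

We do not treat lattice processes. Also, not every split tree is a CMJ tree, so our results do not contain [6, 7, 11].

The idea of approximating by a sum of conditionally independent terms goes back to Janson [16] and was developed in [6, 11]. Here it follows from an inequality valid on every tree (Section 2). We compare the coefficients of the sum with the branching measure of the infinite tree (Sections 3, 5 and 6). The weights of that measure have a universal $1/x$ tail (Section 4), which produces $L$.

**Notation.** We write $\mathbb P_*,\mathbb E_*$ for conditioning on $\mathcal G$, and
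$$\zeta_v(r)=1\{\tau_v\le r\}-(1-e^{-r}).$$
Sums involving clocks exclude the root. If $R$ is a functional of the branching process, $R_v$ is the same functional of the process started by $v$, with time measured from $S_v$. Moment bounds are taken without conditioning on survival. Constants $C$ may change from line to line.

## 2. Linearisation on an arbitrary tree

We use the von Bahr–Esseen inequality [22]: for real martingale differences $X_i$ and $1\le\gamma\le2$,
$$\mathbb E\Big|\sum X_i\Big|^\gamma\le2\sum\mathbb E|X_i|^\gamma.\tag{2.1}$$
It holds for complex variables with a different constant.

**Lemma 4.** *Consider a finite rooted tree with masses $M(u)\ge0$. Let $G$ be the mass of the root cluster at level $r$. Put $F_v=\sum_{u\succeq v}e^{-r(|u|-|v|)}M(u)$, where $u$ ranges over the subtree of $v$. For $1\le\gamma\le2$,*
$$\mathbb E|G-F_\varnothing|^\gamma\le4r\sum_{v\ne\varnothing}F_v^\gamma,\tag{2.2}$$
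$$\mathbb E\Big|G-F_\varnothing+\sum_v\zeta_v(r)F_v\Big|^\gamma\le4r^2\sum_v|v|F_v^\gamma.\tag{2.3}$$

*Proof.* Let $I_v$ indicate that the parent of $v$ is connected to the root. Telescoping along the path to $u$ gives
$$1\{u\leftrightarrow\varnothing\}-e^{-r|u|}=-\sum_{\varnothing\ne v\preceq u}I_v\zeta_ve^{-r(|u|-|v|)}.$$
Hence $G-F_\varnothing=-\sum_vI_v\zeta_vF_v$, and the variable in (2.3) is $\sum_v(1-I_v)\zeta_vF_v$. If ancestors are listed first, both are sums of martingale differences. Apply (2.1), using $\mathbb E|\zeta_v|^\gamma\le2r$ and $\mathbb P(I_v=0)\le r|v|$. ∎

We will use $\gamma<2$. The relative error in (2.3) will then be of order $r^{2/\gamma}=o(r)$, which is below the scale of the fluctuations.

**Lemma 5.** *Fix $\gamma\in(1,2]$. For each $n$, let $(Q_v)$ be independent given $\mathcal G$, with $\sum\mathbb E_*|Q_v|^\gamma<\infty$. Suppose that $\sum\mathbb E_*\min(1,|Q_v|^\gamma)\to0$ in probability. Then*
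$$\sum(Q_v-\mathbb E_*Q_v)=-D_n+o_P(1),$$
*where $D_n$ is $\mathcal G$-measurable and $|D_n|\le\sum\mathbb E_*|Q_v|^\gamma$.*

*Proof.* Take $D_n=\sum\mathbb E_*[Q_v1\{|Q_v|>1\}]$. With probability tending to one, no $|Q_v|$ exceeds $1$. By (2.1), the centred sum of the variables $Q_v1\{|Q_v|\le1\}$ tends to $0$. ∎

## 3. The conditional mean of the root cluster

For $t\in\mathbb R$ and small complex $z$, define
$$F(t,z)=\sum_ve^{-z|v|}\phi_v(t-S_v),\qquad f(t,z)=e^{-a(z)t}F(t,z),\qquad c(z)=-a'(z)\Phi(a(z)).$$
Thus $F(t_n,r)=\mathbb E_*G(r)$. Write $c=c(0)$. We have
$$\beta c=\Phi(1),\qquad \beta\frac{c'(0)}c=-\frac{\sigma^2}\beta-\frac{\Phi'(1)}{\Phi(1)}.\tag{3.1}$$

In this section $\|\cdot\|$ is the $L^{\gamma_0}$ norm. Fix $\delta_0>0$ with $1-2\delta_0>\max(\theta,1/\gamma_0)$. We work on a disc $|z|\le\rho$ on which $|a(z)-1|\le\delta_0$, and we decrease $\rho$ finitely many times. By Cauchy's formula, a pointwise norm bound for a random analytic function bounds the norm of its supremum on a smaller disc.

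Put $A_v(z)=e^{-z|v|-a(z)S_v}$. Since $\mathbb E\sum_{|v|=k}e^{-\lambda S_v}=m(\lambda)^k$, for small $\rho$ we have
$$\mathbb E\sum_{|v|=k}\sup_z|A_v(z)e^{\delta_0S_v}|^{\gamma_0}\le\vartheta^k,\qquad \vartheta:=e^{\gamma_0\rho}m(\gamma_0(1-2\delta_0))<1.\tag{3.2}$$
By (2.1), the mean-one martingale $\sum_{|v|=k}A_v(z)$ has geometrically small increments. As in Biggins [8], it converges uniformly to an analytic function $W(z)$ with
$$W^*:=\sup_z|W(z)|\in L^{\gamma_0},\qquad\mathbb EW(z)=1,\qquad W(z)=\sum_{|v|=1}A_v(z)W_v(z).\tag{3.3}$$
The last series converges uniformly, so it may be differentiated termwise. We have $W(0)=W$, and we write $W'=W'(0)$, so that $\mathbb EW'=0$. The number $\mathbb P(W=0)<1$ is a fixed point of the offspring generating function. Hence $W>0$ almost surely on survival.

**Proposition 6.** *(a) For every $B>0$, the quantity*
$$\Big\|\sup_{|h|\le B}|f(t+h,r)-cW|\Big\|$$
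*is bounded over $t\in\mathbb R$ and $0\le r\le\rho$. It tends to $0$ as $t\to\infty$ and $r\to0$ jointly.*

*(b) Under (C), there is $\delta>0$ such that*
$$\sup_{t\in\mathbb R,\ |z|\le\rho}e^{\delta t}|f(t,z)-c(z)W(z)|\in L^{\gamma_0}.$$

*Proof.* By linearity and the Jordan decomposition, we may assume that $\phi$ is nondecreasing, with $0\le\phi(t)\le Ve^{\theta t}$.

*Step 1: reduction to the mean.* We use a recentring in the style of [13, 15]. Suppress $z$ and put
$$\epsilon(t)=\mathbb Ef(t,z)-c(z),\qquad \Delta(t)=e^{-at}\phi(t)+\sum_{|v|=1}A_v\epsilon(t-S_v)-\epsilon(t).$$
The variable $\Delta(t)$ depends only on $(\Xi_\varnothing,\phi_\varnothing)$. It has mean zero by the renewal equation for $\mathbb Ef$. Only finitely many individuals are born by time $t$, and $\epsilon=-c(z)$ on $(-\infty,0)$. Telescoping over generations therefore gives
$$f(t,z)-c(z)W(z)=\epsilon(t)+\sum_vA_v\Delta_v(t-S_v).$$
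With $q(t)=\mathbb E|\Delta(t)|^{\gamma_0}$, inequality (2.1) yields
$$\|f(t,z)-c(z)W(z)-\epsilon(t)\|^{\gamma_0}\le C\,\mathbb E\sum_v|A_v|^{\gamma_0}q(t-S_v).\tag{3.4}$$

*Step 2: proof of (a).* For $0\le r\le\rho$, the function $h_r=\mathbb Ef(\cdot,r)$ solves $h_r=g_r+h_r*\nu_r$, where
$$g_r(t)=e^{-a(r)t}\mathbb E\phi(t)\le Ce^{-\delta_0t}1\{t\ge0\},\qquad \nu_r(dt)=e^{-r-a(r)t}\mu(dt).$$
The probability measure $\nu_r$ is at most $\mu$. Its renewal measure thus gives every unit interval mass at most $\sum_k\mu^{*k}([0,1])<\infty$. So $h_r$ is uniformly bounded.

We follow Feller's proof of the renewal theorem [10, XI.2]. Let $u_k\to\infty$ and $r_k\to0$. By Helly's theorem, along a subsequence $h_{r_k}(u_k+\cdot)$ converges pointwise to a bounded function $H$ such that $e^xH(x)$ is nondecreasing. Since $\nu_{r_k}\to\nu$ in total variation, $H=H*\nu$. Bounded continuous solutions of this equation are constant, because $\nu$ is non-lattice (Choquet–Deny). Applying this to moving averages of $H$, and using monotonicity, shows that $H$ is constant. Passing to the limit in the integrated renewal equation
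$$\int_0^\infty h_r(t-u)\,\nu_r((u,\infty))\,du=\int_0^tg_r(u)\,du$$
gives $\beta H=\Phi(1)$, that is, $H=c$.

So $\epsilon(t)$ is bounded and tends to $0$ as $t\to\infty$, $r\to0$. Consequently $|\Delta(t)|\le C(1+V)$ and $q(t)\to0$. By (3.2), (3.4) and dominated convergence, $\|f(t,r)-cW\|$ is bounded and tends to $0$. Since $e^{a(r)t}f(t,r)$ is nondecreasing in $t$, comparison with a fine finite grid gives the supremum over $h$.

*Step 3: an exponential rate after integration.* Assume (C). The derivative $m'$ is bounded on $\operatorname{Re}\lambda\ge1-\delta_0$, and $m(1+iy)\ne1$ for $y\ne0$. Hence there is $\delta_1\in(0,\delta_0/2]$ with the following property. In the strip $|\operatorname{Re}\lambda-1|\le2\delta_1$, the function $1-m$ has only the simple zero $1$, and it is bounded away from $0$ outside $|\lambda-1|<\delta_1$. For small $\rho$, Rouché's theorem gives the same for $1-e^{-z}m$, uniformly in $z$, with zero $a(z)$.

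The characteristic $\tilde\phi(t)=\int_0^t\phi$ has $\tilde F(t,z)=\int_0^tF(u,z)\,du$ and $\tilde c(z)=c(z)/a(z)$. The Laplace transform of $\mathbb E\tilde F(\cdot,z)$ is
$$\frac{\Phi(\lambda)}{\lambda(1-e^{-z}m(\lambda))}.$$
As $|\Phi(\lambda)|\le\mathbb EV/|\lambda|$, this is $O(|\lambda|^{-2})$ at infinity in the strip. Move the inversion contour from $\operatorname{Re}\lambda=1+2\delta_1$ to $\operatorname{Re}\lambda=1-2\delta_1$. The residue is $\tilde c(z)e^{a(z)t}$, so $|\tilde\epsilon(t)|\le Ce^{-\delta_1t}$ for $t\ge0$. The same bound is trivial for $t<0$. It follows that $|\tilde\Delta(t)|\le C(1+V)e^{-\delta_1t}$.

Put $\delta=\delta_1/12$ and decrease $\rho$ so that $|a(z)-1|\le\delta$. Then (3.2), (3.4) and Cauchy's formula give
$$\Big\|\sup_z|\tilde F(t,z)-\tilde c(z)W(z)e^{a(z)t}|\Big\|\le Ce^{(1-11\delta)t},\qquad t\ge0.\tag{3.5}$$

*Step 4: removing the integration.* Let $\mathcal E(t,z)=F(t,z)-c(z)W(z)e^{a(z)t}$. For $k\ge1$, divide $[k-1,k+2]$ into cells of length $\eta=1/\lceil e^{4\delta k}\rceil$. Let $M_k$ be the supremum, over $z$ and cells, of the modulus of the average of $\mathcal E(\cdot,z)$ on the cell. By (3.5),
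$$\|M_k\|\le C\eta^{-2}e^{(1-11\delta)k}\le Ce^{(1-3\delta)k}.$$
Increments of $F(\cdot,z)$ are dominated by those of the nondecreasing function $F(\cdot,-\rho)$. So the oscillation of $F(\cdot,z)$ on a cell is at most the difference between the averages of $F(\cdot,-\rho)$ on the two adjacent cells. Hence
$$\sup_{k\le t\le k+1}\sup_z|\mathcal E(t,z)|\le3M_k+CW^*\eta e^{(1+\delta)k}.$$
The right side has norm at most $Ce^{(1-3\delta)k}$. Multiply by $|e^{(\delta-a(z))t}|\le Ce^{-(1-2\delta)k}$ and sum over $k$. For $t\le1$, use $|F(t,z)|\le F(1,-\rho)1\{t\ge0\}$. ∎

In particular, $N\sim cWe^{t_n}$ in probability. Under (C), we have $N=cWe^{t_n}(1+O_P(n^{-\delta}))$. Moreover, the analytic function
$$F(t_n,z)/N^{a(z)}=f(t_n,z)/f(t_n,0)^{a(z)}$$
is then uniformly within $O_P(n^{-\delta})$ of $c(z)W(z)/(cW)^{a(z)}$. Both functions equal $1$ at $0$. After halving $\rho$, we obtain, uniformly for $0\le r\le\rho$,
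$$F(t_n,r)=N^{a(r)}\big(1+r\Gamma+O_P(r^2+rn^{-\delta})\big),\qquad \Gamma:=\frac{c'(0)}c+\frac{W'}W+\frac{\log(cW)}\beta.\tag{3.6}$$

## 4. The branching measure and the stable limit

Put $Y_v=e^{-S_v}W_v$, so that $\mathbb E\sum_vY_v^{\gamma_0}<\infty$. On survival, put $y_v=Y_v/W\in[0,1]$.

We use the following form of **Nerman's theorem** [18, Theorem 5.4 and Section 7]; see also [12, Section 5] and [15]. Let $\chi$ be a càdlàg random function vanishing on $(-\infty,0)$, which may depend on the entire branching process. If $\mathbb E\sup_te^{-\theta t}|\chi(t)|<\infty$, then almost surely
$$e^{-t}\sum_v\chi_v(t-S_v)\to m_\chi W,\qquad m_\chi=\frac1\beta\int_0^\infty e^{-t}\mathbb E\chi(t)\,dt.$$
By the key renewal theorem, the expectation of the left side tends to $m_\chi$.

**Proposition 7.** *Almost surely on survival, as $x\downarrow0$, we have $x\,\#\{v:y_v\ge x\}\to1/\beta$ and*
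$$\sum_{v\ne\varnothing}y_v1\{y_v\ge x\}=\frac1\beta\log\frac1{xW}-\frac{W'}W+\frac{\mathbb E[W\log W]}\beta+\frac{\beta_2}{2\beta^2}-1+o(1).$$

*Proof.* Including the root in the sums, define
$$R^{(1)}(t)=\#\{v:Y_v\ge e^{-t}\},\qquad R^{(2)}(t)=e^t\Big(\sum_vY_v1\{Y_v\ge e^{-t}\}-\frac{tW}\beta+W'\Big).$$
Differentiating (3.3) gives $W'+W=\sum_{|v|=1}e^{-S_v}(S_vW_v/\beta+W_v')$. Consequently both processes satisfy
$$R(t)=g(t)+\sum_{|v|=1}R_v(t-S_v),\qquad t\in\mathbb R,$$
with $g(t)=1\{e^tW\ge1\}$ and $g(t)=-e^tW1\{e^tW<1\}$ respectively. In both cases $|g|\le1$.

Also, $R^*=\sup_{t<0}e^{-\theta t}|R(t)|$ is integrable, because
$$R^{(1)}(t)\le e^t\sum_vY_v1\{Y_v\ge e^{-t}\}\le e^{\gamma_0t}\sum_vY_v^{\gamma_0}.$$
Iterating the recursion gives $R(t)=\sum_v\chi_v(t-S_v)$ for $t\ge0$, where
$$\chi(t)=1\{t\ge0\}\Big(g(t)+\sum_{|v|=1,\ S_v>t}R_v(t-S_v)\Big).$$
This function is càdlàg by dominated convergence, and $e^{-\theta t}|\chi(t)|\le1+\sum_{|v|=1}e^{-\theta S_v}R_v^*$. By Nerman's theorem, almost surely
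$$e^{-t}R(t)\to W\lim_{u\to\infty}e^{-u}\mathbb ER(u).$$

Let $U=\sum_{k\ge0}\nu^{*k}$. The birth times have intensity $e^uU(du)$, and $W_v$ is independent of $S_v$. Therefore
$$e^{-t}\mathbb ER^{(1)}(t)=\mathbb E\Big[W\int_{[0,t+\log W]}e^{u-t-\log W}U(du)\Big]\to\frac1\beta,$$
$$e^{-t}\mathbb ER^{(2)}(t)=\mathbb E\Big[W\Big(U([0,t+\log W])-\frac t\beta\Big)\Big]\to\frac{\mathbb E[W\log W]}\beta+\frac{\beta_2}{2\beta^2}.$$
Here we used the key renewal theorem and $U([0,x])-x/\beta\to\beta_2/(2\beta^2)$ [10, XI.3]. The integrands are dominated by $CW(1+|\log W|)$. Finally, substitute $e^{-t}=xW$ and remove the root. ∎

Define
$$K(r)=\beta\sum_{v\ne\varnothing}y_v1\{y_v\ge r/\beta\}-1+\gamma_E.$$
By Proposition 7 and (3.1), almost surely on survival,
$$K(r)+\beta\Gamma=\log(1/r)+\kappa+o(1).\tag{4.1}$$
The random terms $W'/W$ and $\log W$ cancel in (4.1). This is why, under (C), the centrings depend on the tree only through $N$.

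Set $u_v=\beta y_v/r$ and
$$L_r(s)=\sum_vu_v\zeta_v(sr)+sK(r).$$
The series converges in $L^2(\mathbb P_*)$. Let $J_{r,i}(s)$ be the $i$-th largest of the numbers $u_v$ with $\tau_v\le sr$.

**Proposition 8.** *For almost every surviving branching process, under $\mathbb P_*$ and as $r\downarrow0$, the finite-dimensional distributions of $(L_r,J_{r,1},J_{r,2},\dots)$ converge to those of $(L,J_1,J_2,\dots)$. Moreover,*
$$\int_0^\infty e^{-s}L_r(s)\,ds\xrightarrow{d}Z+1.$$

*Proof.* Constants may now depend on the realisation. By Proposition 7, the measure $\pi_r=r\sum_{v\ne\varnothing}\delta_{u_v}$ satisfies
$$\pi_r([x,\infty))\to1/x,\qquad\pi_r([x,\infty))\le C/x\qquad(x>0).\tag{4.2}$$
Let $g$ be real and measurable with $|g(s)|\le Ce^{-s}$. Let $H$ be real and continuous with compact support in $[0,\infty)\times(0,\infty)$. Put $\bar g_r=\int_0^\infty g(s)e^{-rs}ds$, and consider
$$\Lambda_r=\sum_vu_v\big(g(\tau_v/r)-r\bar g_r\big)+K(r)\bar g_0+\sum_vH(\tau_v/r,u_v).$$
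When $H=0$, the choice $g=1_{[0,s]}$ gives $L_r(s)$, and the choice $g(s)=e^{-s}$ gives $\int e^{-s}L_r(s)\,ds$.

By independence, $\mathbb E_*e^{i\Lambda_r}=e^{iK(r)\bar g_0}\prod_v(1+z_v)e^{-ir\bar g_ru_v}$, where
$$z_v=r\int_0^\infty\big(e^{i(u_vg(s)+H(s,u_v))}-1\big)e^{-rs}ds.$$
We have $|z_v|\le Cr\min(u_v,u_v^{1/4})$, so $\sum|z_v|^2=O(r)$ by (4.2). Also $r\sum u_v1\{u_v\ge1\}=K(r)+1-\gamma_E$, and $K(r)(\bar g_0-\bar g_r)=O(r\log(1/r))$. Hence $\mathbb E_*e^{i\Lambda_r}$ is the exponential of
$$\iint\big(e^{i(xg(s)+H(s,x))}-1-ixg(s)1\{x<1\}\big)e^{-rs}\,ds\,\pi_r(dx)-i(1-\gamma_E)\bar g_0+o(1).$$
The inner integral is $O(\min(x^2,x^{1/4}))$. It converges locally uniformly in $x$ to a function that is continuous except at $1$. By (4.2), in the limit we may replace $e^{-rs}ds\,\pi_r(dx)$ by $x^{-2}ds\,dx$. Since
$$\psi(u)=\int_0^\infty(e^{iux}-1-iux1\{x<1\})\,x^{-2}dx-i(1-\gamma_E)u,$$
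we conclude that $\Lambda_r$ converges in law to $\int g\,dL+\sum_sH(s,L(s)-L(s-))$, where the sum runs over the jumps of $L$.

Thus $L_r$ and the point process $\sum_v\delta_{(\tau_v/r,u_v)}$ converge jointly to $L$ and its jump measure. The expected number of points in $[0,s]\times[x,\infty)$ is at most $Cs/x$, so the ranked points also converge. The last claim follows from $\int_0^\infty\psi(ue^{-s})\,ds=\psi(u)+iu$. ∎

## 5. Proof of Theorem 1

### 5.1 Comparison estimates

Write $t=t_n$. By tightness, it suffices to prove error estimates on $\Omega_n=\{|t-\log n|\le B\}$ for each fixed $B$. In Sections 5 and 6, moments of quantities involving $t$ include the indicator of $\Omega_n$.

Fix $\gamma\in(1,\gamma_0)$, with $\gamma-1<\delta$ if (C) holds. Decrease $\rho$ so that $\gamma a(\rho)>1$. For $0\le r\le\rho$, put
$$x_v(r)=e^{-a(r)t}F_v(t-S_v,r)=e^{-a(r)S_v}f_v(t-S_v,r),\qquad d_v(r)=x_v(r)-cY_v.$$
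For $u\ge0$, put
$$\omega_n(u,r)=\Big\|\sup_{|h|\le B}\big|f(\log n+h-u,r)-ce^{-(1-a(r))u}W\big|\Big\|_\gamma.$$
By Proposition 6, $\omega_n$ is uniformly bounded, and
$$\omega_n(u,r)\to0\quad\text{when }r\to0,\ ru\to0,\ \log n-u\to\infty.\tag{5.1}$$
Under (C), moreover,
$$\omega_n(u,r)\le C\big(r(1+u)+e^{-\delta(\log n-u)^+}\big).\tag{5.2}$$

The process started by $v$ is independent of $S_v$. Hence
$$\mathbb E[x_v^\gamma\mid S_v]\le Ce^{-\gamma a(r)S_v},\qquad \mathbb E[|d_v|^\gamma\mid S_v]\le e^{-\gamma a(r)S_v}\omega_n(S_v,r)^\gamma.\tag{5.3}$$
Since $m(\gamma a(\rho))<1$, summing over generations gives
$$\mathbb E\sum_v(1+|v|)(x_v^\gamma+|d_v|^\gamma)\le C,\tag{5.4}$$
uniformly in $n$ and $r$. We call $\{v:j\le S_v<j+1\}$ *shell $j$*. Its expected size is at most $Ce^j$.

Now fix $s>0$, and put $r=sr_n$ and $a=a(r)$. We claim that
$$\mathbb E\,r\sum_v\min(1,|d_v/r|^\gamma)\to0,\qquad\text{and under (C),}\quad\mathbb E\,r\sum_v|d_v/r|^\gamma\to0.\tag{5.5}$$
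Note that $r^{1-a}\to1$. With $k=j-\log(1/r)$, shell $j$ contributes to the first sum at most
$$Ce^k\min\Big(1,\ e^{-\gamma ak}\sup_{j\le u<j+1}\omega_n(u,r)^\gamma\Big).$$
This is uniformly exponentially small in $|k|$. For bounded $k$ it tends to $0$ by (5.1), because $nr\to\infty$. This proves the first claim.

Under (C), by (5.2) the second sum is at most
$$Cr^{1-\gamma}\sum_{j\ge0}e^{-(\gamma a-1)j}\Big(r^\gamma(1+j)^\gamma+e^{-\gamma\delta(\log n-j)^+}\Big)\le Cr+C(nr)^{-(\gamma a-1)}\to0.$$

### 5.2 The root cluster

Apply (2.3) conditionally on $\mathcal G$. By (5.4) and $\gamma<2$,
$$e^{-at}G(r)=f(t,r)-\sum_v\zeta_v(r)x_v+o_P(r).$$
Next apply Lemma 5 to $Q_v=1\{\tau_v\le r\}d_v/r$, using (5.5). This gives
$$\sum_v\zeta_v(r)d_v=-rD_n+o_P(r).$$
Here $rD_n=O_P(r^{2-\gamma})$ by (5.4). Under (C), $D_n=o_P(1)$ by (5.5). Since $x_v=cWy_v+d_v$, we obtain
$$G(r)=b_n(s)-cWe^{at}\frac{r_n}\beta\big(L_{r_n}(s)+o_P(1)\big),\tag{5.6}$$
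where
$$b_n(s)=F(t,r)+re^{at}\big(D_n+cWK(r_n)/\beta\big).$$
By Proposition 6(a) and (4.1), both $b_n(s)$ and $N^a=e^{at}f(t,0)^a$ are asymptotic in probability to $cWe^{at}$.

Under (C), $cWe^{at}=N^a(1+O_P(r+n^{-\delta}))$, and $(r+n^{-\delta})K(r_n)\to0$. Hence (3.6) and (4.1) give
$$b_n(s)=N^a\Big(1+\frac r\beta\big(\log(1/r_n)+\kappa\big)+o_P(r)\Big).$$
Up to a negligible error, this is the centring in (ii).

### 5.3 The other clusters

Let $G^v$ be the mass of the cluster of $v$ inside the subtree of $v$, with $G^v=0$ if $S_v>t$. Up to zeros, the non-root cluster masses are the $G^v$ with $\tau_v\le r$.

Given $\mathcal G$, the variable $G^v$ is independent of $\tau_v$. A union bound and (2.2), applied to each subtree, give for $\varepsilon>0$
$$\mathbb P_*\big(\exists v:\tau_v\le r,\ |e^{-at}G^v-cY_v|>2\varepsilon r\big)\le r\,\#\{v:|d_v|>\varepsilon r\}+4\varepsilon^{-\gamma}r^{2-\gamma}\sum_u|u|x_u^\gamma.$$
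The right side tends to $0$ in probability, by (5.4) and (5.5). Ranking is $1$-Lipschitz for the supremum norm, so
$$G_i(r)=cWe^{at}\frac{r_n}\beta\big(J_{r_n,i}(s)+o_P(1)\big).\tag{5.7}$$
If an error is $o_P(1)$, its conditional probability of exceeding any fixed $\varepsilon$ tends to $0$ in probability. Theorem 1 now follows from (5.6), (5.7) and Proposition 8. ∎

## 6. Proof of Theorem 2

Delete edges in the order of their clocks, counting only those in the current root cluster. The total count has the law of $X_n$. Given $\mathcal G$, the counting process has intensity $G(r)-1$, so
$$\mathbb E_*\Big(X_n-\int_0^\infty(G(r)-1)\,dr\Big)^2=\mathbb E_*X_n\le N.$$
Also,
$$\mathbb E_*\int_\rho^\infty(G(r)-1)\,dr\le F(t,\rho)=O_P(n^{a(\rho)}).$$

Put $\ell=(\log n)/\beta$. Choose $\varepsilon\in(0,1)$ such that $n^{a(r)-1}\le e^{-4\varepsilon\ell r}$ on $[0,\rho]$. By (2.3) and (5.4), the linearisation error at level $r$ has mean absolute value at most $Cn^{a(r)}r^{2/\gamma}$. Its integral is $O(n\ell^{-1-2/\gamma})=o(n/\ell^2)$. Therefore
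$$X_n=\int_0^\rho F(t,r)\,dr-\int_0^\rho e^{a(r)t}\sum_v\zeta_v(r)\big(cY_v+d_v(r)\big)\,dr+o_P(n/\ell^2).\tag{6.1}$$

**The terms $d_v$.** We apply Lemma 5 to
$$Q_v=\frac{\ell^2}n\int_0^\rho1\{\tau_v\le r\}e^{a(r)t}d_v(r)\,dr.$$
By (5.3), the $L^\gamma$ norm of $Q_v$ given $S_v$ is at most $C\ell^2e^{-a(\rho)S_v}$. So the vertices with $S_v>\frac12\log n$ contribute $o(1)$ to $\mathbb E\sum|Q_v|^\gamma$.

For $u\le\frac12\log n$, we have $n^{a(r)-1}e^{-a(r)u}\le e^{-u}e^{-2\varepsilon\ell r}$. Given $S_v=u$ and $\ell\tau_v=s$, Minkowski's inequality therefore bounds the $L^\gamma$ norm of $Q_v$ by
$$C\ell e^{-u}e^{-\varepsilon s}\bar\omega_n(u),\qquad \bar\omega_n(u):=\int_0^{\rho\ell}e^{-\varepsilon w}\omega_n(u,w/\ell)\,dw.$$
The density of $\ell\tau_v$ is at most $1/\ell$. Hence
$$\mathbb E[|Q_v|^b\mid S_v=u]\le\frac C\ell\big(\ell e^{-u}\bar\omega_n(u)\big)^b,\qquad b\in\{\tfrac12,\gamma\}.\tag{6.2}$$
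The function $\bar\omega_n$ is bounded. By (5.1), it tends to $0$ when $u-\log\ell$ stays bounded.

Use $b=\frac12$ on shells $j\le\log\ell$ and $b=\gamma$ on the others. The contribution of shell $j$ to $\mathbb E\sum\min(1,|Q_v|^\gamma)$ is then exponentially small in $|j-\log\ell|$, and it tends to $0$ when this distance is bounded. So Lemma 5 applies, and the terms $d_v$ contribute $(n/\ell^2)(D_n+o_P(1))$ to (6.1).

Taking $b=\gamma$ in (6.2) on all shells gives $D_n=O_P(\ell^{\gamma-1})=o_P(\ell)$. Under (C), (5.2) gives $\bar\omega_n(u)\le C(1+u)/\ell$ for $u\le\frac12\log n$, and then $D_n=o_P(1)$.

**The terms $cY_v$.** On $\Omega_n$, for all $r\ge0$,
$$\big|e^{(a(r)-1)t}1\{r\le\rho\}-e^{-\ell r}\big|\le C(r+\ell r^2)e^{-\varepsilon\ell r}.$$
Moreover, $\mathbb E|\sum\zeta_v(r)Y_v|\le Cr^{1/\gamma}$ by (2.1). So we may replace $e^{a(r)t}1\{r\le\rho\}$ by $e^{t-\ell r}$, with an error $O_P(n\ell^{-2-1/\gamma})$. Substituting $r=s/\ell$ turns (6.1) into
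$$X_n=\int_0^\rho F(t,r)\,dr+\frac{nD_n}{\ell^2}+\frac{cWe^t}{\beta\ell^2}\Big(K(1/\ell)-\int_0^\infty e^{-s}L_{1/\ell}(s)\,ds+o_P(1)\Big).\tag{6.3}$$

The prefactor $cWe^t/(\beta\ell^2)$ is asymptotic to $\beta N/\log^2N$. By Proposition 6(a) and dominated convergence, $\int_0^\rho F(t,r)\,dr\sim\beta N/\log N$ in probability. Part (i) now follows from Proposition 8.

Under (C), the prefactor is $(1+O_P(1/\ell))\beta N/\log^2N$. Laplace's method applied to (3.6) gives
$$\frac{\log^2N}{\beta N}\int_0^\rho F(t,r)\,dr=\log N+\frac{\sigma^2}\beta+\beta\Gamma+o_P(1).$$
By (4.1),
$$\beta\Gamma+K(1/\ell)=\log\log N-\log\beta+\kappa+o_P(1).$$
The last integral in (6.3) converges to $Z+1$. This proves (ii). ∎

## 7. Examples, and proof of Proposition 3

### General preferential attachment

Let each new vertex attach to a vertex of outdegree $k$ with probability proportional to $w_k$, where the nonzero weights are bounded away from $0$. In the usual embedding [19], successive births occur after exponential times of rates $w_0,w_1,\dots$. Before rescaling time,
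$$m(\lambda)=\sum_{k\ge1}\prod_{i<k}\frac{w_i}{w_i+\lambda}.$$
Assume the standard condition that $1<m(\lambda_0)<\infty$ for some $\lambda_0>0$.

Choose $\lambda$ strictly between $\lambda_0$ and the Malthusian parameter. For $\gamma_0$ close to $1$, we have $(1+\gamma_0\lambda x)^{1/\gamma_0}\ge1+\lambda_0x$ on any given bounded interval of $x\ge0$. By Minkowski's inequality,
$$\Big\|\int e^{-\lambda t}\,\Xi(dt)\Big\|_{\gamma_0}\le\sum_{k\ge1}\prod_{i<k}\Big(\frac{w_i}{w_i+\gamma_0\lambda}\Big)^{1/\gamma_0}\le m(\lambda_0).$$
So (A) holds, and (C) holds because $\mu$ has a density. Both theorems apply with $N=n$. This covers $w_k=(k+1)^b$ for every $0\le b\le1$.

### Affine weights

Let $w_k=\chi k+b$, with $\chi\in\{0,1\}$ and $b>0$, or with $\chi=-1$ and an integer $b\ge2$. Then $\nu$ is exponential with mean $\beta=(b+\chi)/b$. The total weight divided by $b+\chi$ is a Yule process started from $1/\beta$. Hence $W/\beta$ is a gamma variable of shape $1/\beta$.

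With $\mathsf H(x)=\int_0^1\frac{1-u^x}{1-u}\,du$, this gives $\kappa=\mathsf H(1/\beta)+\log\beta-\beta$ and
$$\frac{\log^2n}{\beta n}X_n-\log n-\log\log n\xrightarrow{d}\mathsf H(1/\beta)-1-Z.$$
The case $\beta=2$ is (1.1). For recursive trees, $\beta=1$ and $\kappa=0$, and we recover the constants of [2b, 9, 21]. For binary search trees, $\beta=\frac12$ and $\kappa=1-\log2$, in agreement with [6].

### Bounded offspring and cell division

When vertices are counted and the number of children is bounded, the moment condition in (A) is automatic. This covers $m$-ary search trees and median-of-$(2k+1)$ trees, which also satisfy (C), and all non-lattice fragmentation trees of [4].

It is also automatic for cells that divide in two after any non-lattice positive lifetime, with $\phi$ the indicator of being alive. If each daughter mutates irreversibly with probability $1-e^{-r}$, then $N-G(r)$ is the number of living mutants. Under (C), for $1/n\ll r\ll1/\log^2n$, Theorem 1 reduces to
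$$\frac{\beta\,(N-G(r))}{Nr}-\log(Nr)\xrightarrow{d}Z-\kappa.$$

### Proof of Proposition 3

Let every individual have two children, at ages $\log3$ and $\log(3/2)$, and count vertices. These ages are incommensurable, so (A) holds.

For $k\to\infty$, put $i=\lfloor k/3+\sqrt k\rfloor$ and
$$t=i\log3+(k-i)\log\tfrac32=\beta k+\sqrt k\log2+O(1),\qquad n=\lfloor e^t\rfloor,\qquad r=1/t.$$
Exactly $M=\binom ki$ individuals are born at time $t$, all in generation $k$. We have
$$Me^{-t}=\mathbb P(\mathrm{Bin}(k,\tfrac13)=i)\asymp k^{-1/2}.$$
Let $(N,G)$ refer to time $t$, and $(N^-,G^-)$ to an observation time just before $t$. Then $N-N^-=M$ and $M/N\asymp k^{-1/2}$.

Apply (2.2) with $\gamma=3/2$, putting unit mass on these $M$ individuals and no mass elsewhere. At most $e^{t-S_v}$ of them descend from $v$. Thus
$$\sum_{|v|=j}(F_v/M)^\gamma\le\min\big(1,Ck^{\gamma/2}m(\gamma)^j\big),$$
and the sum over $j$ is $O(\log k)$. It follows that
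$$\frac{G-G^-}M=e^{-k/t}+O_P\big((k^{-1}\log k)^{2/3}\big).$$

Suppose Theorem 1(ii) held for both observation times with the same constant, and call the centrings $b$ and $b^-$. Then $G^-/N^-=e^{-1/\beta}+O_P(k^{-1}\log k)$. Hence
$$\frac GN-\frac{G^-}{N^-}=\frac MN\Big(e^{-k/t}-e^{-1/\beta}+o_P(k^{-1/2})\Big).$$
The difference $e^{-k/t}-e^{-1/\beta}$ is positive and of order $k^{-1/2}$. So the right side exceeds a fixed positive multiple of $r$ with probability tending to one. On the other hand, $b/N-b^-/N^-=O(rM/N)=o(r)$.

Therefore $(G-b)/(rN)$ exceeds $(G^--b^-)/(rN^-)$ by a fixed positive constant with probability tending to one. By assumption, these two variables have the same limit law. This is a contradiction. ∎

## References

[1] E. Baur, Percolation on random recursive trees, *Random Structures Algorithms* 48 (2016); E. Baur and J. Bertoin, Weak limits for the largest subpopulations in Yule processes with high mutation probabilities, *Adv. Appl. Probab.* 49 (2017).

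[2a] J. Bertoin, Sizes of the largest clusters for supercritical percolation on random recursive trees, *Random Structures Algorithms* 44 (2014).

[2b] J. Bertoin, On the non-Gaussian fluctuations of the giant cluster for percolation on random recursive trees, *Electron. J. Probab.* 19 (2014).

[3] J. Bertoin and G. Uribe Bravo, Supercritical percolation on large scale-free random trees, *Ann. Appl. Probab.* 25 (2015).

[4] G. Berzunza, The existence of a giant cluster for percolation on large Crump–Mode–Jagers trees, arXiv preprint (2018).

[5] G. Berzunza, Yule processes with rare mutation and their applications to percolation on $b$-ary trees, *Electron. J. Probab.* 20 (2015).

[6] G. Berzunza, X. S. Cai and C. Holmgren, The fluctuations of the giant cluster for percolation on random split trees, arXiv:1902.08109.

[7] G. Berzunza and C. Holmgren, The asymptotic distribution of cluster sizes for supercritical percolation on random split trees, arXiv:2003.12018.

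[8] J. D. Biggins, Uniform convergence of martingales in the branching random walk, *Ann. Probab.* 20 (1992).

[9] M. Drmota, A. Iksanov, M. Möhle and U. Rösler, A limiting distribution for the number of cuts needed to isolate the root of a random recursive tree, *Random Structures Algorithms* 34 (2009).

[10] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[11] C. Holmgren, A weakly 1-stable distribution for the number of random records and cuttings in split trees, *Adv. Appl. Probab.* 43 (2011).

[12] C. Holmgren and S. Janson, Fringe trees, Crump–Mode–Jagers branching processes and $m$-ary search trees, *Probab. Surv.* 14 (2017).

[13] A. Iksanov, K. Kolesko and M. Meiners, Asymptotic fluctuations in supercritical Crump–Mode–Jagers processes, *Ann. Probab.* 52 (2024).

[14] A. Iksanov and M. Möhle, A probabilistic proof of a weak limit law for the number of cuts needed to isolate the root of a random recursive tree, *Electron. Commun. Probab.* 12 (2007).

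[15] P. Jagers and O. Nerman, The growth and composition of branching populations, *Adv. Appl. Probab.* 16 (1984).

[16] S. Janson, Random records and cuttings in complete binary trees, in *Mathematics and Computer Science III*, Birkhäuser, 2004.

[17] D. A. Kessler and H. Levine, Scaling solution in the large population limit of the general asymmetric stochastic Luria–Delbrück evolution process, arXiv:1404.2407.

[18] O. Nerman, On the convergence of supercritical general (C-M-J) branching processes, *Z. Wahrsch. Verw. Gebiete* 57 (1981).

[19] A. Rudas, B. Tóth and B. Valkó, Random trees and general branching processes, *Random Structures Algorithms* 31 (2007).

[20] A. Meir and J. W. Moon, Cutting down recursive trees, *Math. Biosci.* 21 (1974).

[21] J. Schweinsberg, Dynamics of the evolving Bolthausen–Sznitman coalescent, *Electron. J. Probab.* 17 (2012).

[22] B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, *Ann. Math. Statist.* 36 (1965).
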